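\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ddc}{\text{\normalfont dd}^c}
\newcommand{\dc}{\text{\normalfont d}^c}
\newcommand{\capK}{\operatorname{cap}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}

\title[]{Local plurisubharmonic singularities are global up to a logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for a local plurisubharmonic function $u\le -1$ on any complex manifold, compact or not, there is a global quasi-plurisubharmonic function below $-\log(-u)$ on a given compact set. In particular, locally pluripolar sets are always pluripolar. The logarithm is optimal in every dimension at least three. We also determine the optimal weights for compact surfaces and for compact K\"ahler manifolds.
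\end{abstract}

\maketitle

\medskip

\noindent
{\bf Classification AMS 2010}: 32U05, 32U20, 32W20, 32J17.

\medskip

\section{Introduction}

Pluripolar sets are the exceptional sets of pluripotential theory. They arise locally, whereas applications in complex geometry and dynamics usually require a global function with poles on them. The definitions are recalled in the next section. Josefson \cite{Josefson} showed that such a function always exists on $\C^k$; see Bedford-Taylor \cite{BT} for a proof by capacities and Bedford \cite{Bedford} for Stein spaces. With quasi-p.s.h.\ functions in place of p.s.h.\ ones, the result is due to Dinh-Sibony \cite{DS} for projective manifolds, to Guedj-Zeriahi \cite{GZ} for compact K\"ahler manifolds, and to Vu \cite{Vu} for all compact complex manifolds. Vu's theorem was later extended to non-collapsing semi-positive forms by Guedj-Lu \cite{GL}. Its analogue for $m$-subharmonic functions is studied by Ko{\l}odziej-Nguyen \cite{KN}.

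On $\C^k$ one also knows how singular the global function can be made. By a \emph{weight} we mean a non-decreasing function $h:[1,\infty)\to[0,\infty)$, and we put $h(\infty):=\sup h$. We call $h$ \emph{admissible} on a manifold $X$ if, for every p.s.h.\ function $u\le -1$ on an open set $U\subset X$ and every compact $K\subset U$, there is a quasi-p.s.h.\ function $\varphi$ on $X$ with
$$\varphi\le -h(-u)\quad\text{on }K.$$
El Mir \cite{ElMir} and Alexander-Taylor \cite{AT} proved that on $\PP^k$ the weights $t^\alpha$, $0<\alpha<1/k$, are admissible; see \cite{CKZ1,CKZ2} for refinements and for the K\"ahler case. The proof in \cite{Vu} yields no such rate: it argues by contradiction, from a comparison of capacities involving a Monge-Amp\`ere mass which depends on the set. We are not aware of an earlier rate valid on all compact manifolds.

Our main result provides one, and needs no compactness. Manifolds are assumed to be connected and second countable.

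\begin{theorem}\label{the_main}
Every complex manifold $X$ carries a Hermitian metric $\omega$ with the following property. Given at most countably many p.s.h.\ functions $u_j\le -1$ on open sets $U_j\subset X$ and compact sets $K_j\subset U_j$, there are an $\omega$-p.s.h.\ function $\varphi$ on $X$ and constants $C_j$ such that
$$\varphi\le -\log(-u_j)+C_j\quad\text{on }K_j\quad\text{for every }j.$$
In particular, $\log t$ is admissible on $X$, and every locally pluripolar subset of $X$ is pluripolar.
\end{theorem}

In view of the K\"ahler case one might expect a power of $t$ here. This is false, and Theorem \ref{the_main} is optimal even among compact manifolds.

\begin{theorem}\label{the_sharp}
Let $k\ge 3$. A weight $h$ is admissible on every compact complex manifold of dimension $k$ if and only if $h(t)=O(\log t)$ as $t\to\infty$.
\end{theorem}

On compact curves the condition is $h(t)=O(t)$, as one sees by solving the Laplace equation. The next result settles the remaining dimension, together with the K\"ahler case.

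\begin{theorem}\label{the_surface}
Let $k\ge 2$. A weight $h$ is admissible on every compact K\"ahler manifold of dimension $k$ if and only if
\begin{align}\label{eq_integral}
\int_1^\infty \frac{h(t)^k}{t^2}\,dt<\infty .
\end{align}
For $k=2$, this also characterizes the weights admissible on every compact complex surface.
\end{theorem}

In particular, the exponent $1/k$ in the theorem of El Mir and Alexander-Taylor is not attained on general compact K\"ahler manifolds. The sufficiency of (\ref{eq_integral}) in the K\"ahler case is close to what follows from \cite{Blocki,CKZ2}, and our contribution to Theorem \ref{the_surface} is mainly the necessity. We do not determine the best weights for non-compact surfaces. As a by-product we obtain the comparison (\ref{ine_capacities}) between capacities on compact manifolds. It contains no mass depending on the set, and its form is optimal in dimension at least three.

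The proof of Theorem \ref{the_main} uses only local pluripotential theory. We transplant to capacities the iteration by which Rubio de Francia \cite{RdF} constructs $A_1$ weights in harmonic analysis. It produces local p.s.h.\ functions whose ratios are bounded on overlaps. After taking logarithms the differences are bounded, and the classical gluing by maxima applies, as in Richberg \cite{Richberg} and Col\c{t}oiu \cite{Coltoiu}. The threefold behind Theorem \ref{the_sharp} is modelled on Inoue's surfaces \cite{Inoue}, with the half-plane replaced by the pseudoconcave tube $\C^2\setminus\R^2$.

\section{Proof of Theorem \ref{the_main}}

We begin by fixing the terminology. Let $X$ be a complex manifold of dimension $k$, and let $\dc:=\frac{i}{2\pi}(\overline\partial-\partial)$. Plurisubharmonic (p.s.h.) functions are not identically $-\infty$ on any component of their domain. A \emph{quasi-p.s.h.}\ function is one which differs locally from a p.s.h.\ function by a smooth function. It is \emph{$\omega$-p.s.h.}\ if $\ddc\varphi+\omega\ge0$. The maximum of two $\omega$-p.s.h.\ functions is $\omega$-p.s.h. A set $A\subset X$ is \emph{pluripolar} if some quasi-p.s.h.\ function on $X$ equals $-\infty$ on $A$. It is \emph{locally pluripolar} if each of its points has a neighborhood $U$ with a p.s.h.\ function equal to $-\infty$ on $A\cap U$.

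For a Borel subset $A$ of a coordinate ball $B$, the Bedford-Taylor capacity is
$$\capK_{BT}(A,B):=\sup\Big\{\int_A(\ddc v)^k:\ v\text{ p.s.h.\ on }B,\ 0\le v\le1\Big\}.$$
We use the following standard facts, see \cite{BT} or \cite[Ch.~3--4]{GZbook}.
\begin{itemize}
\item[(a)] This capacity is countably subadditive and positive on non-empty open sets. On relatively compact Borel sets it is finite and outer regular.
\item[(b)] If $u$ is p.s.h.\ on $B$ and $L\subset B$ is compact, then $\capK_{BT}(L\cap\{u\le -t\},B)\le C/t$ for $t>0$, with $C$ independent of $t$ (Chern-Levine-Nirenberg).
\item[(c)] The relative extremal function $e_G$ of an open set $G\Subset B$ is p.s.h., satisfies $-1\le e_G\le0$, equals $-1$ on $G$ and tends to $0$ at $\partial B$. Moreover, $\int_B(\ddc e_G)^k=\capK_{BT}(G,B)$.
\item[(d)] If $B,B'$ are coordinate balls and $L\subset B\cap B'$ is compact, then $\capK_{BT}(\cdot,B)$ and $\capK_{BT}(\cdot,B')$ are comparable on the Borel subsets of $L$.
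\end{itemize}
For $0\le v\le 1$ and $t>0$ we have $\{e_G<-t\}\subset\{e_G<t(v-1)\}$. Hence (c) and the comparison principle give
\begin{align}\label{ine_weak}
\capK_{BT}(\{e_G<-t\},B)\le t^{-k}\capK_{BT}(G,B).
\end{align}

Fix a locally finite family $(B_i)_{i\ge1}$ of relatively compact coordinate balls, and open sets $V_i\Subset W_i\Subset B_i$ such that the $V_i$ cover $X$. For a Borel set $A\subset X$ put
$$\capK(A):=\sum_i\capK_{BT}(A\cap V_i,B_i).$$
By (a), (d) and local finiteness, there are constants $b_i\ge1$ such that
\begin{align}\label{ine_compare}
b_i^{-1}\capK(A)\le\capK_{BT}(A,B_i)\le b_i\capK(A)\quad\text{for }A\subset W_i.
\end{align}
By (b) and (d), if $u$ is p.s.h.\ on $U$ and $U'\Subset U$ is open, there is $C$ such that
\begin{align}\label{ine_CLN}
\capK(U'\cap\{u\le -t\})\le C/t\quad\text{for }t>0.
\end{align}

Put $p:=k+1$. Let $\cB$ be the set of lower semi-continuous functions $f:X\to[0,\infty]$ such that
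$$\capK(\{f>t\})\le t^{-p}\quad\text{for every }t>0.$$
No function in $\cB$ is identically $\infty$ on a non-empty open set. We also have
\begin{align}\label{eq_sum}
f_1,f_2,\ldots\in\cB\quad\Longrightarrow\quad\sum_{j\ge1}4^{-j}f_j\in\cB,
\end{align}
because the set where this sum exceeds $t$ lies in $\bigcup_j\{f_j>2^jt\}$.

The first step is a Marcinkiewicz-type interpolation between (\ref{ine_weak}) and the bound $|e_G|\le1$.

\begin{lemma}\label{le_majorant}
For each $i$ there is a constant $a_i\ge1$ with the following property. For every $f\in\cB$ there is $g:B_i\to[0,\infty]$ such that $-g$ is p.s.h., $g\ge f$ on $W_i$, and $a_i^{-1}\one_{W_i}g\in\cB$.
\end{lemma}

\begin{proof}
For $n\in\Z$ let $G_n:=W_i\cap\{f>2^n\}$. Taking extremal functions in $B_i$, with $e_\emptyset=0$, define
$$g:=-\sum_{n\in\Z}2^{n+1}e_{G_n}.$$
Since $g\ge2^{n+1}$ on $G_n$ for every $n$, we have $g\ge f$ on $W_i$. Put $q:=(3/4)^{1/k}$ and $a:=2+2/(1-q)$, and fix $m\in\Z$. At a point where $-e_{G_{m+l}}\le(q/2)^l$ for all $l\ge0$, we have
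$$g\le\sum_{n<m}2^{n+1}+2^{m+1}\sum_{l\ge0}q^l=a2^m.$$
So (\ref{ine_weak}) and (\ref{ine_compare}) yield
$$\capK_{BT}(\{g>a2^m\},B_i)\le\sum_{l\ge0}(2/q)^{kl}\,b_i\,2^{-(m+l)p}=b_i2^{-mp}\sum_{l\ge0}(2/3)^l=3b_i2^{-mp}.$$
In particular $g\not\equiv\infty$. Thus $-g$, a decreasing limit of p.s.h.\ functions, is p.s.h. Using (\ref{ine_compare}) once more, we see that $a_i:=2a(3b_i^2)^{1/p}$ works.
\end{proof}

The following is the key result of this section.

\begin{proposition}\label{pro_key}
There are a Hermitian metric $\omega_0$ and a smooth function $\tau$ on $X$ with the following property. For every $f\in\cB$ there are $F\in\cB$ with $F\ge f/4$ and an $\omega_0$-p.s.h.\ function $\varphi$ on $X$ such that
\begin{align}\label{ine_key}
-\log(1+F)-\tau\le\varphi\le-\log(1+F).
\end{align}
\end{proposition}

\begin{proof}
Put $f_1:=f$. Given $f_n\in\cB$, let $g_{n,i}$ be the function on $B_i$ which Lemma \ref{le_majorant} associates to $f_n$, and define
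$$f_{n+1}:=\sum_i4^{-i}a_i^{-1}\one_{W_i}g_{n,i}.$$
By (\ref{eq_sum}), $f_{n+1}\in\cB$. On $W_i$ we have $f_n\le g_{n,i}\le4^ia_if_{n+1}$. Now put
$$F:=\sum_{n\ge1}4^{-n}f_n\in\cB,\qquad g_i:=\sum_{n\ge1}4^{-n}g_{n,i}.$$
Then $F\ge f/4$ and
$$F\le g_i\le4^{i+1}a_iF\quad\text{on }W_i.$$
Hence $g_i\not\equiv\infty$, and $-g_i$ is p.s.h. Since $t\mapsto-\log(1-t)$ is convex and increasing for $t\le0$, the function $\varphi_i:=-\log(1+g_i)$ is p.s.h.\ too. With $\Phi:=-\log(1+F)$ and $A_i:=\log(4^{i+1}a_i)$, we obtain
\begin{align}\label{ine_overlap}
\Phi-A_i\le\varphi_i\le\Phi\quad\text{on }W_i.
\end{align}

Choose smooth functions $\tau_i\ge0$ with compact support in $W_i$ and equal to $A_i$ on $V_i$, and put $\tau:=\sum_i\tau_i$. By local finiteness, there is a Hermitian metric $\omega_0$ with $\omega_0\ge\ddc(\tau-\tau_i)$ for every $i$. These choices are independent of $f$. Define
$$\varphi(x):=\max_{i:\,x\in W_i}\big(\varphi_i(x)+\tau_i(x)\big)-\tau(x).$$
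Then (\ref{ine_key}) follows from (\ref{ine_overlap}).

It remains to see that $\varphi$ is $\omega_0$-p.s.h. Let $x_0\in V_j$. Choose a neighborhood $N\subset V_j$ of $x_0$ which is contained in $W_i$ whenever $x_0\in W_i$, and is disjoint from $\supp\tau_i$ otherwise. If $x_0\notin W_i$, then on $N\cap W_i$ we have $\varphi_i+\tau_i\le\Phi\le\varphi_j+\tau_j$. So on $N$ the maximum can be taken over the finitely many $i$ with $x_0\in W_i$. Each $\varphi_i+\tau_i-\tau$ is $\omega_0$-p.s.h., hence so is $\varphi$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{the_main}]
Index the functions $u_j$ by positive integers, and choose open sets $U_j'$ with $K_j\subset U'_j\Subset U_j$. By (\ref{ine_CLN}), the function
$$f_j:=\delta_j(-u_j)^{1/p}\one_{U'_j}$$
belongs to $\cB$ if $\delta_j>0$ is small enough. Apply Proposition \ref{pro_key} to $f:=\sum_j4^{-j}f_j$, and put $\omega:=p\omega_0$. Then $p\varphi$ is $\omega$-p.s.h., and on $K_j$ we have
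$$p\varphi\le-p\log(4^{-j-1}f_j)=-\log(-u_j)+C_j.$$
This proves the first assertion. If $A$ is locally pluripolar, the Lindel\"of property gives countably many triples $(u_j,U_j,K_j)$ as in the statement with $A\subset\bigcup_j(K_j\cap\{u_j=-\infty\})$. The corresponding global function equals $-\infty$ on $A$.
\end{proof}

\section{Proof of Theorem \ref{the_sharp}}

We first construct the threefold. Write $\alpha\mapsto\alpha'$ for the Galois conjugation of $\Z[\sqrt2]$, and put $\kappa:=3+2\sqrt2$, so that $\kappa'=\kappa^{-1}$. Consider
$$\Omega:=\{(z,w)\in\C^2\times\C:\ z=x+iy,\ x,y\in\R^2,\ y\ne0\}.$$
The group
$$\Lambda:=\{(\alpha_1,\alpha_2,\alpha_1'+i\alpha_2'):\ \alpha_1,\alpha_2\in\Z[\sqrt2]\}$$
is a lattice in $\R^2\times\C$, and it acts on $\Omega$ by translations. The function $|y|:\Omega/\Lambda\to(0,\infty)$ is proper. The linear map $\gamma(z,w):=(\kappa z,\kappa^{-1}w)$ preserves $\Lambda$. It therefore acts on $\Omega/\Lambda$, multiplying $|y|$ by $\kappa$. Consequently,
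$$Y:=(\Omega/\Lambda)/\langle\gamma\rangle$$
is a compact complex threefold, and the projection $\pi:\Omega\to Y$ is a covering. The invariant form
$$\omega_Y:=|y|^{-2}\ddc|z|^2+|y|^2\ddc|w|^2$$
defines a Hermitian metric on $Y$.

Fix $R\ge1$ such that every point of $\R^2\times\C$ is congruent modulo $\Lambda$ to a point with $|x|\le R$ and $|w|\le R$. For $2\le a\le\infty$ put
$$K_a:=\{(z,w):\ |x|\le R+11,\ 1\le|y|\le2,\ |w|\le e^{-a}\}.$$

\begin{proposition}\label{pro_threefold}
There is a constant $C$ such that every $\omega_Y$-p.s.h.\ function $\varphi$ on $Y$ with $\sup_Y\varphi=0$ satisfies
$$\sup_{\pi(K_a)}\varphi\ge-C\log a\quad\text{for }2\le a<\infty.$$
\end{proposition}

\begin{proof}
We regard $\varphi$ as a function on $\Omega$. Take a point where $\varphi=0$. After applying a power of $\gamma$ and then an element of $\Lambda$, we obtain a point $(z_0,w_0)$ with
$$\varphi(z_0,w_0)=0,\qquad\kappa^{-1}a^{-1/2}<|y_0|\le a^{-1/2},\qquad|x_0|\le R,\qquad|w_0|\le R.$$

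We first move in the $w$-direction. The function $v(w):=\varphi(z_0,w)+|y_0|^2|w|^2$ is subharmonic on $\C$, so $M(s):=\max_{|w|\le e^s}v$ is convex in $s$. We have $M(\log R)\ge0$ and $M(1+\log R)\le e^2R^2/a$. By convexity,
$$M(-a)\ge-(a+\log R)\,e^2R^2/a.$$
Hence there is $w_1$ with
\begin{align}\label{ine_firststep}
|w_1|\le e^{-a},\qquad\varphi(z_0,w_1)\ge-C_1,
\end{align}
where $C_1$ depends only on $R$.

Next we move in the $z$-direction, away from $\R^2$. Given $z=x+iy$ with $y\ne0$, let $y^\perp\in\R^2$ be $y$ rotated by a right angle, and consider the disc
$$\sigma(\zeta):=z+\zeta y^\perp+\tfrac i4\zeta^2y,\qquad|\zeta|\le1.$$
For $\zeta=\xi+i\eta$ we have $|\Imag\sigma(\zeta)|^2/|y|^2=\big(1+\tfrac14(\xi^2-\eta^2)\big)^2+\eta^2$. It follows that
$$\big(1+\tfrac12|\zeta|^2\big)|y|^2\le|\Imag\sigma(\zeta)|^2\le4|y|^2.$$
Moreover, $|\sigma'|^2\le\frac54|y|^2$ and $|\sigma-z|\le2|y|$. So $(\sigma,w_1)$ is a disc in $\Omega$, and $\varphi(\sigma(\zeta),w_1)+\frac54|\zeta|^2$ is subharmonic or identically $-\infty$. By the maximum principle, there is a point $z'=x'+iy'$ on the boundary of the disc with
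$$\varphi(z',w_1)\ge\varphi(z,w_1)-\tfrac54,\qquad\sqrt{3/2}\,|y|\le|y'|\le2|y|,\qquad|z'-z|\le2|y|.$$

Starting from $z_0$, repeat this step until the first point $z_n$ with $|y_n|\ge1$. Then $|y_n|\le2$, and $n\le C_2\log a$ for an absolute constant $C_2$. Also,
$$|z_n-z_0|\le2\sum_{j\ge0}(2/3)^{j/2}<11.$$
Thus $(z_n,w_1)\in K_a$, and (\ref{ine_firststep}) gives $\varphi(z_n,w_1)\ge-C_1-\frac54C_2\log a$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{the_sharp}]
If $h(t)=O(\log t)$, then $h(t)\le C(1+\log t)$ on $[1,\infty)$, and $h$ is admissible by Theorem \ref{the_main}.

For the converse, observe that $\pi$ is injective on $K_\infty$. Indeed, suppose that $\ell\circ\gamma^n$, with $\ell\in\Lambda$, maps a point of $K_\infty$ into $K_\infty$. Then $1/2\le\kappa^n\le2$, so $n=0$. The last coordinate of $\ell$ then vanishes, so $\ell=0$. Being a local biholomorphism, $\pi$ is therefore injective on an open neighborhood $N\subset\{|w|<1/e\}$ of the compact set $K_\infty$. Choose $a_0\ge2$ with $K_{a_0}\subset N$.

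Let $X:=Y\times\PP^{k-3}$, with the product $\omega$ of $\omega_Y$ and the Fubini-Study metric. Then $u:=\log|w|\le-1$ is a well-defined p.s.h.\ function on $\pi(N)\times\PP^{k-3}$. Put $A_a:=\pi(K_a)\times\PP^{k-3}$. Applying Proposition \ref{pro_threefold} on a slice $Y\times\{\mathrm{pt}\}$ through a maximum point, we get
\begin{align}\label{ine_product}
\sup_{A_a}\psi\ge\sup_X\psi-C\log a\quad\text{for every $\omega$-p.s.h.\ function }\psi.
\end{align}
If $h$ is admissible on $X$, there is a quasi-p.s.h.\ function $\varphi$ with $\varphi\le-h(-u)$ on $A_{a_0}$. For $a\ge a_0$ we then have $\varphi\le-h(a)$ on $A_a$. Since $\delta\varphi$ is $\omega$-p.s.h.\ for some $\delta>0$, (\ref{ine_product}) gives $h(a)=O(\log a)$.
\end{proof}

We now restate these results in terms of the two capacities compared in \cite{Vu}. For a Borel subset $A$ of a compact Hermitian manifold $(X,\omega)$, they are
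\begin{align*}
\capK_{BTK}(A)&:=\sup\Big\{\int_A(\ddc\varphi+\omega)^k:\ \varphi\text{ $\omega$-p.s.h.},\ 0\le\varphi\le1\Big\},\\
\capK_{ADS}(A)&:=\inf\big\{\exp(\sup\nolimits_A\varphi):\ \varphi\text{ $\omega$-p.s.h.},\ \sup\nolimits_X\varphi=0\big\}.
\end{align*}
By \cite[Lemma 2.5]{Vu}, $\capK_{BTK}$ is comparable to $\capK$. In particular, it satisfies (\ref{ine_CLN}).

\begin{proposition}\label{pro_capacities}
For every compact Hermitian manifold there are $C,\lambda>0$ such that
\begin{align}\label{ine_capacities}
\capK_{ADS}(A)\le C\capK_{BTK}(A)^{\lambda}
\end{align}
for all Borel sets $A$. On $Y\times\PP^{k-3}$ there are $\lambda'>0$ and compact sets $A$ of arbitrarily small positive capacity $\capK_{BTK}(A)$ such that $\capK_{ADS}(A)\ge\capK_{BTK}(A)^{\lambda'}$.
\end{proposition}

\begin{proof}
Let $\epsilon>\capK_{BTK}(A)$. By outer regularity and (\ref{ine_compare}), $A$ lies in an open set $G$ with $\capK(G)\le C_0\epsilon$, where $C_0$ is independent of $A$. Then $f:=(C_0\epsilon)^{-1/p}\one_G$ belongs to $\cB$. Let $F,\varphi$ be given by Proposition \ref{pro_key}. On $A$ we have $\varphi\le p^{-1}\log(C_0\epsilon)+\log4$.

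Fix $t_0$ with $t_0^{-p}<\capK(X)$. Since $F\in\cB$, we have $F\le t_0$ somewhere. So $\sup_X\varphi\ge-\log(1+t_0)-\max\tau$. If $\delta>0$ satisfies $\delta\omega_0\le\omega$, the function $\delta(\varphi-\sup_X\varphi)$ shows that $\capK_{ADS}(A)\le C\epsilon^{\delta/p}$. This gives (\ref{ine_capacities}).

For the last assertion, take $A=A_a$ with $a$ large. Then $\capK_{ADS}(A_a)\ge a^{-C}$ by (\ref{ine_product}), while $0<\capK_{BTK}(A_a)\le a^{-1/2}$ by (\ref{ine_CLN}).
\end{proof}

Thus the K\"ahler inequality $\capK_{ADS}\le C\exp(-c\capK_{BTK}^{-1/k})$ of \cite{AT,GZ} fails on $Y\times\PP^{k-3}$. It still fails if $1/k$ is replaced by any positive exponent.

\section{Proof of Theorem \ref{the_surface}}

We start with the sufficiency of (\ref{eq_integral}). We need the following case of \cite[Th.~2.3]{GL}. If $f$ is continuous on a compact Hermitian manifold $(X,\omega)$, the largest $\omega$-p.s.h.\ function $\varphi\le-f$ is bounded, and $(\ddc\varphi+\omega)^k$ is carried by $\{\varphi=-f\}$.

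\begin{proposition}\label{pro_sufficient}
Let $X$ be a compact K\"ahler manifold or a compact complex surface, and let $k=\dim X$. Every weight satisfying (\ref{eq_integral}) is admissible on $X$.
\end{proposition}

\begin{proof}
Choose a K\"ahler metric $\omega$ or, on a surface, a metric with $\ddc\omega=0$ (see \cite{Gauduchon}). By Stokes' formula and regularization,
$$\int_X(\ddc\varphi+\omega)^k=\int_X\omega^k$$
for all bounded $\omega$-p.s.h.\ functions $\varphi$. Replacing $h(t)$ by $\int_t^{t+1}h(s)\,ds$, we can assume that $h$ is continuous.

Given $u,U,K$, choose an open set $U'$ with $K\subset U'\Subset U$. The function $f:=h(-u)\one_{U'}$ is lower semi-continuous. By (\ref{ine_CLN}),
$$\capK_{BTK}(\{f>s\})\le C\int_{\{t\ge1:\,h(t)>s\}}\frac{dt}{t^2}\quad\text{for }s>0.$$
Multiplying by $s^{k-1}$, integrating in $s$ and using (\ref{eq_integral}), we get
\begin{align}\label{ine_series}
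\sum_{j\ge0}2^{jk}\capK_{BTK}(\{f>2^j\})<\infty.
\end{align}
Let $f_n\ge0$ be continuous functions increasing to $f$, and let $\varphi_n$ be the largest $\omega$-p.s.h.\ function below $-f_n$. The sequence $(\varphi_n)$ is decreasing. If its limit is not identically $-\infty$, the limit is the desired function.

Otherwise, for every $J\ge0$ there is $n$ with $\varphi_n<-2^J$ on $X$. The measure $(\ddc\varphi_n+\omega)^k$ is then carried by the union of the sets
$$E_j:=\{-2^{j+1}\le\varphi_n<-2^j\}\cap\{f>2^j\},\qquad j\ge J.$$
By plurifine locality, it coincides on $E_j$ with the Monge-Amp\`ere measure of $\max\{\varphi_n,-2^{j+2}\}$. The latter is bounded by $2^{(j+2)k}\capK_{BTK}$. Hence
$$\int_X\omega^k\le\sum_{j\ge J}2^{(j+2)k}\capK_{BTK}(\{f>2^j\}).$$
For large $J$ this contradicts (\ref{ine_series}).
\end{proof}

We turn to the necessity. Let $k\ge2$ and $m:=k-1$, and assume from now on that the integral in (\ref{eq_integral}) diverges. Let $E$ be an elliptic curve with a flat metric $\omega_E$. We shall prove that $h$ is not admissible on $Z:=\PP^1\times E^m$.

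Let $\Sigma\to E$ be a branched covering by a curve of genus $2$. Let $\beta:\D\to E$ be its composition with the universal covering of $\Sigma$ by the unit disc, chosen so that $\beta'(0)\ne0$. Put $\rho(z):=-\log(1-|z|^2)$. Since $\Sigma$ is compact, we have $\beta^*\omega_E\le C\ddc\rho$. For the same reason, there is $R>0$ such that $\beta$ maps every closed hyperbolic disc of radius $R$ onto $E$.

For $\theta$ in the unit torus $(\partial\D)^m$, write $\theta\cdot z:=\sum_i\theta_iz_i$ and define
$$\Psi_\theta:\D^m\times\C\to Z,\qquad\Psi_\theta(z,\zeta):=\big(\theta\cdot z+\zeta,\ \beta(z_1),\dots,\beta(z_m)\big).$$
Put $\|z\|:=\max_i|z_i|$, and fix $0<r<1/4$ such that $\beta$ is injective on $\{|z|<2r\}$. Then $\Psi_\theta$ maps $\{\|z\|<2r,\ |\zeta|<1\}$ biholomorphically onto an open set $U_\theta$. Let $u_\theta$ be the p.s.h.\ function $\log|\zeta|-1$ on $U_\theta$, and let $K_\theta$ be the image of $\{\|z\|\le r,\ |\zeta|\le r\}$.

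\begin{lemma}\label{le_propagate}
Let $\varphi\le0$ be a quasi-p.s.h.\ function on $Z$ with $\varphi\le-h(-u_\theta)$ on $K_\theta$. Then there are $C,c>0$ such that
$$\varphi(\Psi_\theta(z,\zeta))\le C-c\,(1-\|z\|)\,h(N)$$
whenever $N\ge1$ is an integer, $1/2\le\|z\|<1$ and $|\zeta|\le\|z\|^N$.
\end{lemma}

\begin{proof}
For a large constant $L$, the function
$$\psi:=\varphi\circ\Psi_\theta+L\Big(\sum_i\rho(z_i)+|\zeta|^2\Big)$$
is p.s.h.\ on $\D^m\times\C$. Fix $N,z,\zeta$ as in the statement and put $t:=\|z\|$. We restrict $\psi$ to the annulus
$$\xi\longmapsto\big((\xi/t)z,\ (\xi/t)^N\zeta\big),\qquad r\le|\xi|\le\sqrt t,$$
which passes through $(z,\zeta)$ at $\xi=t$. On this annulus the last coordinate has modulus at most $|\xi|^N$. We also have $|\xi z_i/t|^2\le|z_i|$, so $\rho(\xi z_i/t)\le\rho(z_i)+\log2$. Thus
$$\psi\le H:=L\Big(\sum_i\rho(z_i)+m\log2+1\Big)$$
on the annulus. The circle $|\xi|=r$ is mapped by $\Psi_\theta$ into $K_\theta\cap\{u_\theta\le-N\}$, so $\psi\le H-h(N)$ there. The harmonic measure of this circle at $\xi=t$ is
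$$\frac{\log(1/\sqrt t)}{\log(\sqrt t/r)}\ge c(1-t),\qquad c:=\frac1{2\log(1/r)}.$$
Hence $\psi(z,\zeta)\le H-c(1-t)h(N)$, which gives the assertion.
\end{proof}

We next show that, for a suitable $\theta$, the sets on which Lemma \ref{le_propagate} makes $\varphi$ very negative are large in most lines $\PP^1\times\{w\}$. For a probability measure $\mu$ on $\{|s|\le k\}\subset\C$, put
$$I(\mu):=\iint\log\frac{2k}{|s-s'|}\,d\mu(s)\,d\mu(s').$$
The kernel is non-negative on this disc. Below, $d\theta$ and $dw$ denote the Haar probability measures on $(\partial\D)^m$ and $E^m$.

\begin{lemma}\label{le_energy}
There are constants $C_0,c_0>0$ and probability measures $\mu_{M,\theta,w}$ on $\{|s|\le k\}$, for integers $M\ge1$, $\theta\in(\partial\D)^m$ and $w\in E^m$, with the following properties.
\begin{itemize}
\item[(i)] If $s\in\supp\mu_{M,\theta,w}$, then $(s,w)=\Psi_\theta(z,\zeta)$ for some $z,\zeta$ and some integer $N\ge1$ with $1/2\le\|z\|<1$, $|\zeta|\le\|z\|^N$ and $(1-\|z\|)h(N)\ge c_0M$.
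\item[(ii)] $I(\mu_{M,\theta,w})$ is a Borel function of $(\theta,w)$, and $\int I(\mu_{M,\theta,w})\,d\theta\le C_0$ for all $M,w$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $C_R\ge1$ such that any points $x,x'\in\D$ at hyperbolic distance at most $R$ satisfy
$$|x-x'|\le C_R(1-|x|),\qquad 1-|x'|\le C_R(1-|x|).$$
Fix an integer $b\ge2C_R^2$. For $j\ge1$ and $l\in\Z/b^j\Z$, put $x_{j,l}:=(1-b^{-j-1})e^{2\pi il/b^j}$. For $e\in E$, choose $q_{j,l}(e)\in\beta^{-1}(e)$ at hyperbolic distance at most $R$ from $x_{j,l}$. This can be done in a Borel way, since a continuous surjection between compact metric spaces has a Borel section.

Fix $e$ and omit it from the notation. Let $d(l,l')$ be the cyclic distance in $\Z/b^j\Z$. We have $|x_{j,l}-x_{j,l'}|\ge2d(l,l')b^{-j}$ and $|q_{j,l}-x_{j,l}|\le b^{-j}/2$. Therefore
\begin{align}\label{ine_points}
|q_{j,l}-q_{j,l'}|\ge d(l,l')\,b^{-j},\qquad C_R^{-1}b^{-j-1}\le1-|q_{j,l}|\le C_Rb^{-j-1}.
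\end{align}
We claim that there is $C$, independent of $e,j,j'$, such that
\begin{align}\label{ine_discrete}
b^{-j-j'}\sum_{l,l':\,(j,l)\ne(j',l')}\log\frac{2k}{|q_{j,l}-q_{j',l'}|}\le C.
\end{align}
To see this, assume $j\le j'$ and fix $l'$. Among the points $q_{j,l}$, let $q_{j,l_0}$ be nearest to $q_{j',l'}$. For $l\ne l_0$, (\ref{ine_points}) gives $|q_{j,l}-q_{j',l'}|\ge d(l,l_0)b^{-j}/2$, so these terms contribute $O(b^j)$. If $j=j'$, the term $l=l_0$ is absent. If $j<j'$, then $|q_{j,l_0}-q_{j',l'}|\ge b^{-j-1}/(2C_R)$ by (\ref{ine_points}), so this term is $O(j)$. Summing over $l'$ proves the claim.

Now fix $M$. The weight $h$ is unbounded, so we can let $N_j$ be the least positive integer with $h(N_j)\ge Mb^j$. If $N_j\ge2$, then
$$\int_{N_j-1}^{N_{j+1}-1}\frac{h(t)^k}{t^2}\,dt\le\frac{2(Mb^{j+1})^k}{N_j}.$$
Since $N_j\to\infty$ and the integral in (\ref{eq_integral}) diverges, we get $\sum_jb^{jk}/N_j=\infty$. Put $t_j:=b^{-j}N_j$. Choose $J$ such that
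$$S:=\sum_{j=1}^Jb^{jm}/t_j\ge1,\qquad\text{and set}\quad c_j:=\frac{b^{jm}}{t_jS}.$$
For $\mathbf l\in(\Z/b^j\Z)^m$, put $z_{j,\mathbf l}:=(q_{j,l_1}(w_1),\dots,q_{j,l_m}(w_m))$. Let $\nu_{j,\mathbf l}$ be the uniform probability measure on the circle with center $\theta\cdot z_{j,\mathbf l}$ and radius $e^{-t_j}$. Define
$$\mu_{M,\theta,w}:=\sum_{j=1}^Jc_j\,b^{-jm}\sum_{\mathbf l}\nu_{j,\mathbf l}.$$
By (\ref{ine_points}), the point $z=z_{j,\mathbf l}$ satisfies $(bC_R)^{-1}b^{-j}\le1-\|z\|\le b^{-j}/2$. In particular $\|z\|^{N_j}\ge e^{-t_j}$. So (i) holds with $N=N_j$ and $c_0=(bC_R)^{-1}$.

The mutual energy of two such circle measures depends continuously on the centers, which gives the measurability in (ii). As $I(\nu_{j,\mathbf l})=t_j+\log2k$, the diagonal terms in $I(\mu_{M,\theta,w})$ contribute
$$\sum_jc_j^2\,b^{-jm}(t_j+\log2k)\le S^{-1}+\log2k.$$
Consider two distinct indices $(j,\mathbf l),(j',\mathbf l')$, and write $z,z'$ for the corresponding points. By superharmonicity of the kernel, the mutual energy of the two measures is at most $\log\big(2k/|\theta\cdot(z-z')|\big)$. Integrating first in $\theta_i$, we see that the average of this quantity over $\theta$ is at most $\log(2k/|z_i-z_i'|)$, for any $i$. Hence the average is at most
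$$\sum_{i:\,(j,l_i)\ne(j',l'_i)}\log\frac{2k}{|z_i-z'_i|},$$
because this sum is non-empty and its terms are non-negative. By (\ref{ine_discrete}), the off-diagonal terms thus contribute at most $mC\sum_{j,j'}c_jc_{j'}=mC$ on average. This proves (ii).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{the_surface}]
By Proposition \ref{pro_sufficient}, it remains to show that $h$ is not admissible on $Z$. By Lemma \ref{le_energy}(ii), Fubini's theorem and Fatou's lemma, we can fix $\theta$ such that
\begin{align}\label{ine_liminf}
\liminf_{M\to\infty}\int_{E^m}I(\mu_{M,\theta,w})\,dw<\infty.
\end{align}
Suppose that a quasi-p.s.h.\ function $\varphi$ on $Z$ satisfies $\varphi\le-h(-u_\theta)$ on $K_\theta$. We can assume $\varphi\le0$. For a large constant $L$ independent of $w$, the function
$$v_w(s):=\varphi(s,w)+\tfrac L2\log(1+|s|^2)$$
is subharmonic on $\C$ or identically $-\infty$, and it is at most $L\log^+|s|+O(1)$. By Lemmas \ref{le_propagate} and \ref{le_energy}(i), we have $v_w\le C-cM$ on $T:=\supp\mu_{M,\theta,w}$, with $C,c>0$ independent of $M,w$.

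Let $g_T$ be the Green function of $T$ with pole at infinity. It is the logarithmic potential of the equilibrium measure of $T$ plus the minimal logarithmic energy of a probability measure on $T$. Hence $g_T(s)\le I(\mu_{M,\theta,w})$ for $|s|\le k$. The Bernstein-Walsh inequality $v_w\le\sup_Tv_w+Lg_T$ now gives
$$\varphi(s,w)\le C-cM+L\,I(\mu_{M,\theta,w})\quad\text{for }|s|\le k.$$
Integrate over $\{|s|\le k\}\times E^m$, and let $M\to\infty$ along a sequence realizing (\ref{ine_liminf}). We find that $\varphi$ is not integrable, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} H.~Alexander and B.~A. Taylor, \emph{Comparison of two capacities in $\C^n$}, Math. Z., 186 (1984), pp.~407--417.

\bibitem{Bedford} E.~Bedford, \emph{The operator $(dd^c)^n$ on complex spaces}, in S\'eminaire Lelong--Skoda, Lecture Notes in Math. 919, Springer, 1982, pp.~294--323.

\bibitem{BT} E.~Bedford and B.~A. Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math., 149 (1982), pp.~1--40.

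\bibitem{Blocki} Z.~B{\l}ocki, \emph{Remark on the definition of the complex Monge-Amp\`ere operator}, in Functional analysis and complex analysis, Contemp. Math. 481, Amer. Math. Soc., 2009, pp.~17--21.

\bibitem{CKZ1} U.~Cegrell, S.~Ko{\l}odziej, and A.~Zeriahi, \emph{Subextension of plurisubharmonic functions with weak singularities}, Math. Z., 250 (2005), pp.~7--22.

\bibitem{CKZ2} U.~Cegrell, S.~Ko{\l}odziej, and A.~Zeriahi, \emph{Maximal subextensions of plurisubharmonic functions}, Ann. Fac. Sci. Toulouse Math., 20 (2011), pp.~101--122.

\bibitem{Coltoiu} M.~Col\c{t}oiu, \emph{Complete locally pluripolar sets}, J. Reine Angew. Math., 412 (1990), pp.~108--112.

\bibitem{DS} T.-C. Dinh and N.~Sibony, \emph{Distribution des valeurs de transformations m\'eromorphes et applications}, Comment. Math. Helv., 81 (2006), pp.~221--258.

\bibitem{ElMir} H.~El Mir, \emph{Fonctions plurisousharmoniques et ensembles polaires}, in S\'eminaire Lelong--Skoda, Lecture Notes in Math. 822, Springer, 1980, pp.~61--76.

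\bibitem{Gauduchon} P.~Gauduchon, \emph{Le th\'eor\`eme de l'excentricit\'e nulle}, C. R. Acad. Sci. Paris, 285 (1977), pp.~387--390.

\bibitem{GL} V.~Guedj and C.~H. Lu, \emph{Quasi-plurisubharmonic envelopes 2: Bounds on Monge-Amp\`ere volumes}, Algebr. Geom., 9 (2022), pp.~688--713.

\bibitem{GZ} V.~Guedj and A.~Zeriahi, \emph{Intrinsic capacities on compact K\"ahler manifolds}, J. Geom. Anal., 15 (2005), pp.~607--639.

\bibitem{GZbook} V.~Guedj and A.~Zeriahi, \emph{Degenerate complex Monge-Amp\`ere equations}, EMS Tracts in Mathematics 26, 2017.

\bibitem{Inoue} M.~Inoue, \emph{On surfaces of class $VII_0$}, Invent. Math., 24 (1974), pp.~269--310.

\bibitem{Josefson} B.~Josefson, \emph{On the equivalence between locally polar and globally polar sets for plurisubharmonic functions on $\C^n$}, Ark. Mat., 16 (1978), pp.~109--115.

\bibitem{KN} S.~Ko{\l}odziej and N.~C. Nguyen, \emph{Polar sets for $m$-subharmonic functions on compact Hermitian manifolds}, arXiv:2511.01159.

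\bibitem{Richberg} R.~Richberg, \emph{Stetige streng pseudokonvexe Funktionen}, Math. Ann., 175 (1968), pp.~257--286.

\bibitem{RdF} J.~L. Rubio de Francia, \emph{Factorization theory and $A_p$ weights}, Amer. J. Math., 106 (1984), pp.~533--547.

\bibitem{Vu} D.-V. Vu, \emph{Locally pluripolar sets are pluripolar}, Internat. J. Math., 30 (2019); arXiv:1812.00465.

\end{thebibliography}

\end{document}
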